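# A short proof that down-set lattices are monoidal intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinsker proved that if $X$ is infinite and $P$ is a poset with a least element and $|P|\le 2^{|X|}$, then the lattice of down-sets of $P$ is a monoidal interval in the clone lattice on $X$. We give a short, self-contained proof, which also removes the hypothesis that $P$ has a least element.

## 1. Introduction

A *clone* on a set $X$ is a set of finitary operations on $X$ that contains the projections and is closed under composition. For a monoid $M$ of maps $X\to X$, the *monoidal interval* $\operatorname{Int}(M)$ is the lattice of all clones whose set of unary members is $M$. For a poset $P$, let $\operatorname{Down}(P)$ be the lattice of its down-sets (order ideals), including the empty one.

**Theorem.** *Let $X$ be an infinite set of cardinality $\kappa$, and let $P$ be any poset with $|P|\le 2^\kappa$. Then $\operatorname{Int}(M)\cong\operatorname{Down}(P)$ for some monoid $M$ on $X$.*

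**Previous work.** Pinsker [6] proved this for posets with a least element. Equivalently, he realized each lattice $1+\operatorname{Down}(P)$ with $|P|\le 2^\kappa$, where $1+{}$ adds a new bottom element. See also the survey [3, §5.5]. I know of no other proof of this result.

Pinsker works in a vector space of characteristic different from 2 and 3, and uses an antichain of subsets of a basis to define a notion of small support. His monoid consists of zero and seven classes of linear maps. In the 2005 arXiv version, the analysis takes a $7\times7$ composition table, eleven lemmas and two propositions.

**What is new.** The proof below has three short steps.

1. A three-colour argument forces certain functions to depend on at most one variable (Lemma 1).
2. As a consequence, lattices of ideals of suitable monoids are monoidal intervals (Proposition 2).
3. A group action (Lemma 3) gives such a monoid whose relevant ideals form $\operatorname{Down}(P)$. Its multiplication is described by four identities.

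No linear algebra or small supports are needed, and no result from the literature is assumed. The statement is also stronger, since the lattice need not have a least nonzero element. For example, it covers the power set lattice of every cardinal $\lambda\le2^\kappa$, with no added bottom.

**Borrowed ideas.** From [6] I keep the plan of representing elements of $P$ by binary operations built from maps with zero products, and of representing the order by composition with unary maps. Lemma 1 is a variant of the classical fact that the identity and the constants on a set with at least three elements have a one-element monoidal interval; see [5] and the introduction of [4]. The faithful action of a free group of rank $2^\kappa$ on $\kappa$ points, reproved in Lemma 3, is due to de Bruijn [2]; see also [1].

Maps are composed from right to left.

## 2. Three colours

A *coloured set* is a set in which some elements, not necessarily all, have been given one of the colours $1,2,3$. A map $f$ between coloured sets is *colourful* if

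- all three colours occur among its values, and
- whenever $f(u)$ has a colour, $u$ has that same colour.

A *section* of $F\colon U^n\to V$ is a map $U\to V$ obtained by fixing all variables but one.

**Lemma 1.** *Let $U$ and $V$ be coloured sets. If every section of $F\colon U^n\to V$ is constant or colourful, then $F$ depends on at most one variable.*

*Proof.* First let $n=2$, and view $F$ as a matrix. Suppose that a row $F(u,\cdot)$ is nonconstant. It contains all three colours, so it has two different coloured entries $F(u,v)$ and $F(u,w)$ whose colours $u$ does not have. The columns $F(\cdot,v)$ and $F(\cdot,w)$ are therefore not colourful, so they are constant. Their values differ, so no row is constant. By the symmetric argument, a nonconstant column would produce two constant rows. Hence all columns are constant. We have shown that *if one row is nonconstant, then all rows are equal.*

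Now let $n$ be arbitrary. If all sections are constant, then so is $F$. Otherwise, say $f=F(\cdot,u_2,\dots,u_n)$ is nonconstant. By the binary case, changing any one $u_j$ leaves this section unchanged. Changing them one at a time gives $F(x_1,\dots,x_n)=f(x_1)$. ∎

## 3. From ideals to clones

An *ideal* of a monoid $N$ is a nonempty subset $R$ with $NRN\subseteq R$. If $N$ is a monoid of maps that contains all constant maps, then every ideal contains them too, since $cf=c$ for constant $c$.

**Proposition 2.** *Let $Y$ be a nonempty coloured set. Let $N$ be a monoid of maps $Y\to Y$ that contains all constant maps and whose other members are colourful. Let $J$ be an ideal of $N$. Then the lattice of ideals of $N$ contained in $J$ is isomorphic to a monoidal interval on $Y\times\{1,2,3\}$.*

*Proof.* Put $Z=\{1,2,3\}$ and $X=Y\times Z$, and write variables over $X$ as $x_i=(y_i,z_i)$. For an ideal $R$ of $N$ with $R\subseteq J$, let $C_R$ consist of the operations, of all arities $n\geq 1$, that send $(x_1,\dots,x_n)$ to

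$$
\begin{array}{lll}
\text{(a)}\quad & (f(y_i),\,z_i) & \text{with } f\in N,\\
\text{(b)} & (f(y_i),\,c) & \text{with } f\in J,\ c\in Z,\\
\text{(c)} & (f(y_i),\,z_j)\quad & \text{with } f\in R,\ j\ne i.
\end{array}
$$

Let $M$ be the set of unary operations of forms (a) and (b). It is the unary part of every $C_R$, and it contains all constant maps on $X$. We show that $R\mapsto C_R$ is an isomorphism onto $\operatorname{Int}(M)$.

*Each $C_R$ is a clone.* The projections have form (a). Consider a composite $F(F_1,\dots,F_n)$ of members of $C_R$, where $F$ is as displayed and $F_i$ has first coordinate $g(y_k)$. The composite has first coordinate $fg(y_k)$.

- If $F$ has form (a), the composite has the same form as $F_i$, because $N$, $J$ and $R$ are ideals.
- If $F$ has form (b), so does the composite, because $fg\in J$.
- If $F$ has form (c), then $fg\in R\subseteq J\subseteq N$. So the composite lies in $C_R$, whichever constant or variable its second coordinate is.

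Thus $M$ is a monoid and $C_R\in\operatorname{Int}(M)$.

*The map is an order embedding.* For $f\in N$, put
$$[f](x_1,x_2)=(f(y_1),z_2).$$
Then $[f]\in C_R$ if and only if $f\in R$. Indeed, $[f]$ never has form (b), and it has form (a) only if $f$ is constant, in which case $f\in R$. Hence $C_R\subseteq C_{R'}$ if and only if $R\subseteq R'$.

*The map is onto.* Let $C\in\operatorname{Int}(M)$ and put $R=\{f\in N:[f]\in C\}$. For $g\in N$, let $\bar g\in M$ be the map $(y,z)\mapsto(g(y),z)$. The set $R$ contains each constant $f$, since then $[f](x_1,x_2)=\bar f(x_2)$. It is an ideal, since
$$[gfh](x_1,x_2)=\bar g\bigl([f](\bar h(x_1),x_2)\bigr).$$
If $f\in R$, then fixing $x_2$ in $[f]$ gives a member $(y,z)\mapsto(f(y),c)$ of $M$, so $f\in J$. Thus $R\subseteq J$, and clearly $C_R\subseteq C$.

Conversely, let $F\in C$ have coordinates $F_Y\colon X^n\to Y$ and $F_Z\colon X^n\to Z$. As $C$ contains the constants, every section of $F$ lies in $M$. We apply Lemma 1 twice.

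- Give $(y,z)$ the colour of $y$, if it has one. Each section of $F_Y$ is $(y,z)\mapsto f(y)$ for some $f\in N$, so it is constant or colourful. Hence $F_Y=f(y_i)$ for some $i$ and some $f\in N$.
- Instead give both $(y,z)\in X$ and $z\in Z$ the colour $z$. Each section of $F_Z$ is constant or is the colourful map $(y,z)\mapsto z$. Hence $F_Z$ is constant or equals some $z_j$.

If $F_Z=z_i$, then $F$ has form (a). If $F_Z$ is constant, then $F(x,\dots,x)\in M$ gives $f\in J$, so $F$ has form (b). If $F_Z=z_j$ with $j\ne i$, then renaming and identifying variables gives $[f]\in C$, so $F$ has form (c). Therefore $C=C_R$. ∎

## 4. From posets to ideals

**Lemma 3.** *Let $\kappa$ be infinite and let $P$ be a nonempty poset with $|P|\le2^\kappa$. There are a group $G$ acting faithfully on a set $A$ of cardinality $\kappa$, submonoids $K,H\subseteq G$, and a surjection $r\colon G\to P$ such that*
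$$r(g')\le r(g)\iff g'\in KgH.\tag{$*$}$$

*Proof.* Let $\Omega=P\times\mathbb N$, with projection $\rho\colon\Omega\to P$. For $\alpha,\beta\in\Omega$, both $\Omega\setminus\{\alpha\}$ and $\Omega\setminus\{\beta\}$ meet each fibre of $\rho$ in a countably infinite set. So there is a permutation $\sigma_{\alpha,\beta}$ of $\Omega$ that sends $\alpha$ to $\beta$ and keeps every point other than $\alpha$ in its own fibre.

Let $G$ be the free group on symbols $s_{\alpha,\beta}$ ($\alpha,\beta\in\Omega$), and let $s_{\alpha,\beta}$ act on $\Omega$ as $\sigma_{\alpha,\beta}$. Fix $o\in\Omega$ and put
$$r(g)=\rho(go),\qquad H=\{h: ho=o\},\qquad K=\{k:\rho(k\omega)\le\rho(\omega)\text{ for all }\omega\in\Omega\}.$$
The action is transitive, so $r$ is onto. For $k\in K$ and $h\in H$ we have $r(kgh)=\rho(kgo)\le r(g)$. Conversely, if $r(g')\le r(g)$, then $k=s_{go,\,g'o}$ lies in $K$ and $(kg)^{-1}g'$ lies in $H$. This proves $(*)$.

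It remains to find $A$. There are at most $2^\kappa$ generators, so we may identify them with distinct subsets of $\kappa$. For finite $S\subseteq\kappa$, let $G_S$ be the free group on the power set of $S$, a countable group. Let $\pi_S\colon G\to G_S$ be the homomorphism sending each generator $u$ to $u\cap S$. The disjoint union $A$ of the $G_S$ has cardinality $\kappa$, and $G$ acts on it by $g\cdot w=\pi_S(g)w$ for $w\in G_S$.

Given a nonempty reduced word $g$, choose $S$ so that the finitely many generators occurring in $g$ have distinct intersections with $S$. Then $\pi_S(g)$ is again a nonempty reduced word. So the action is faithful. ∎

**Proof of the Theorem.** Suppose first that $P\ne\emptyset$, and take $G,A,K,H,r$ from Lemma 3. Let $B=A\times\{1,2,3\}$, coloured by the second coordinate, with $G$ acting on the first. Let $B^*=\{b^*:b\in B\}$ be a disjoint copy of $B$ with the same colours. Put $Y=B\cup B^*\cup\{0\}$, where $0$ is a new, uncoloured point.

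For $k\in K$, $h\in H$ and $g\in G$, define maps on $Y$ by

$$
\begin{array}{llll}
d_{k,h}\colon\quad & b\mapsto hb, & b^*\mapsto (kb)^*,\quad & 0\mapsto0,\\
t_g\colon & b\mapsto (gb)^*,\quad & b^*\mapsto 0, & 0\mapsto 0.
\end{array}
$$

All these maps are colourful, $d_{1,1}$ is the identity, and the $t_g$ are pairwise distinct because the action is faithful. They multiply as follows:
$$d_{k,h}\,d_{k',h'}=d_{kk',hh'},\qquad d_{k,h}\,t_g=t_{kg},\qquad t_g\,d_{k,h}=t_{gh},\qquad t_g\,t_{g'}=0.$$
Together with the set $\Gamma$ of all constant maps on $Y$, they therefore form a monoid $N$, in which $J=\Gamma\cup\{t_g:g\in G\}$ is an ideal.

By the same identities, the ideals of $N$ contained in $J$ are exactly the sets
$$\Gamma\cup\{t_g:g\in E\},\qquad\text{where } E\subseteq G \text{ and } KEH\subseteq E.$$
By $(*)$, these sets $E$ are exactly the preimages under the surjection $r$ of the down-sets of $P$. So the ideals of $N$ contained in $J$ form a lattice isomorphic to $\operatorname{Down}(P)$. By Proposition 2, this lattice is isomorphic to a monoidal interval on $Y\times\{1,2,3\}$. That set has cardinality $\kappa$, so we may identify it with $X$.

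For $P=\emptyset$, take any of the monoids $N$ just constructed and apply Proposition 2 with $J=\Gamma$. ∎

## 5. Sharpness

With the least-element hypothesis removed, the result becomes a characterization.

**Corollary.** *For a poset $P$ and an infinite set $X$, the lattice $\operatorname{Down}(P)$ is isomorphic to a monoidal interval on $X$ if and only if $|P|\le2^{|X|}$.*

*Proof.* Sufficiency is the Theorem. For necessity, each $C\in\operatorname{Int}(M)$ is the join of the clones generated by $M\cup\{F\}$ for $F\in C$, and these all lie in $\operatorname{Int}(M)$. A completely join-irreducible $C$ must be one of them. There are only $2^{|X|}$ operations on $X$, so there are at most $2^{|X|}$ such $C$. In $\operatorname{Down}(P)$, the $|P|$ principal down-sets are completely join-irreducible. ∎

Pinsker [6] also asks whether every algebraic lattice with at most $2^{|X|}$ compact elements is a monoidal interval on $X$. That question is not settled here.
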